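# The tropical Fay identity on every metric graph, and the isolevel sets of tropical dimer and Toda systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the tropical Fay trisecant identity, and its multisecant extension, for arbitrary points on an arbitrary metric graph. We give a necessary and sufficient condition for the form $F=\min(F',F'')$ to hold. We deduce that, for every minimal bipartite graph on the torus, the isolevel set over a smooth tropical spectral curve is a disjoint union of tropical Jacobians. This settles two conjectures of Inoue and Iwao on the ultradiscrete Toda lattice $\mathcal T(M,N)$ for all coprime $M,N$, with a correction by an explicit constant in their bilinear equation.

## 1. Introduction

### Previous results

Inoue and Takenawa [IT1] proved a tropical Fay identity for a family of hyperelliptic curves. Inoue and Iwao [II, Theorem 2.2] extended it to smooth plane tropical curves with a good algebraic lift, under a sufficient sign condition involving an odd theta characteristic. Recently George [G, Theorem 7.2] proved a version without signs for general planar tropical curves, with the four points in cyclic order on the outer face. These proofs all degenerate the classical identity.

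Inoue and Iwao conjectured that tropical theta functions give the general solution of $\mathcal T(M,N)$, and that an isolevel set with smooth curve consists of $M!$ copies of the tropical Jacobian [II, Conjectures 4.1 and 4.2]. Both statements were known for $M=1$ [IT1, IT2], and theta solutions for $(M,N)=(3,2)$ are constructed in [II].

The Toda lattice is a special case of the dimer integrable systems [GK]. Their spectral transform is due to Kenyon and Okounkov [KO], and its inverse to Fock [F]. George [G] showed that the valuations of generic positive Puiseux weights are recovered from their tropicalized spectral data by a tropical Fock formula. He also announces joint work with Galashin on the tropical forward transform.

### New results

Let $\Gamma$ be a compact connected metric graph with edge lengths $\ell_\varepsilon$. We subdivide it so that all points under discussion are vertices. *Chains* are integral 1-chains. Fix a basis $\gamma_1,\dots,\gamma_g$ of $H_1(\Gamma,\mathbb Z)$, and put
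$$\langle\varphi,\chi\rangle=\sum_\varepsilon \ell_\varepsilon\varphi(\varepsilon)\chi(\varepsilon),\qquad B=(\langle\gamma_i,\gamma_j\rangle),\qquad {\textstyle\int}\varphi=(\langle\gamma_i,\varphi\rangle)_i .$$
The tropical theta function and Jacobian [MZ] are
$$\Theta(Z)=\min_{k\in\mathbb Z^g}\left(\tfrac12k\cdot Bk+k\cdot Z\right),\qquad J(\Gamma)=\mathbb R^g/B\mathbb Z^g .$$

For a real 1-cochain $z$ and a divisor $D$ of degree zero, define
$$E_z(\varphi)=\tfrac12\langle\varphi,\varphi\rangle+z(\varphi),\qquad \tau_z(D)=\min_{\partial\varphi=D}E_z(\varphi).$$
A minimizing chain is called *optimal*. We often omit the subscript $z$. With $Z=(z(\gamma_i))_i$, expanding $E_z(\varphi+\sum k_i\gamma_i)$ gives
$$\tau_z(\partial\varphi)=E_z(\varphi)+\Theta(Z+{\textstyle\int}\varphi).\tag{1}$$

Given $P_1,\dots,P_4\in\Gamma$, choose lifts to the universal cover. Let $\pi_{ij}$ be the resulting chain from $P_i$ to $P_j$. Set
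$$\begin{aligned}
F_{12|34}&=\Theta(Z)+\Theta(Z+{\textstyle\int}\pi_{13}+{\textstyle\int}\pi_{24}),\\
F_{14|23}&=\Theta(Z+{\textstyle\int}\pi_{13})+\Theta(Z+{\textstyle\int}\pi_{24})-\langle\pi_{13},\pi_{24}\rangle,\\
F_{13|24}&=\Theta(Z+{\textstyle\int}\pi_{23})+\Theta(Z+{\textstyle\int}\pi_{14})-\langle\pi_{23},\pi_{14}\rangle .
\end{aligned}$$
Call the pairing $ij|kl$ *linked* if $\Gamma$ contains two disjoint paths, one from $P_i$ to $P_j$ and one from $P_k$ to $P_l$.

**Theorem A.** *The following hold on every metric graph, for all choices of points.*

*(a) For every $Z$, the minimum of the three numbers $F_{ij|kl}$ is attained at least twice.*

*(b) $F_{ij|kl}$ equals the minimum of the other two for all $Z$ if and only if $ij|kl$ is not linked.*

*(c) Let $D,D'$ have degree zero and let $D'(x)>D(x)$. Then there is $y$ with $D'(y)<D(y)$ and*
$$\tau(D+x-y)+\tau(D'-x+y)\le\tau(D)+\tau(D').$$

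*(d) For all $x_1,\dots,x_n,y_1,\dots,y_n$,*
$$\tau\Big(D+\sum_i(x_i-y_i)\Big)+(n-1)\tau(D)\ \ge\ \min_{\sigma\in S_n}\sum_i\tau(D+x_{\sigma(i)}-y_i),$$
*with equality if the minimizing permutation is unique.*

No planarity, smoothness or algebraic lift is assumed. George's identity is the case of (b) in which $P_1,P_3,P_2,P_4$ lie in this order on the outer face of a plane graph. Part (d) is the tropical form of Fay's determinantal identity.

Two further theorems are stated precisely in Sections 3 and 4.

* **Theorem B.** For every minimal torus graph and every smooth tropical spectral curve, the tropical Fock formula is a homeomorphism from a disjoint union of Jacobians onto the isolevel set. The surjectivity is close to George's theorem. The new points are that every point of the Jacobian gives weights in the prescribed isolevel set, that the map is injective, and that its inverse on generic weights is computed by shortest paths.
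* **Theorem C.** The theta formula of Inoue and Iwao gives all solutions of $\mathcal T(M,N)$ with smooth curve, and each such isolevel set is $M!$ copies of $J(\Gamma)$.

Formula (1) makes $\Theta$ a minimum-cost flow problem, and (c) is then Murota's M-convexity of such problems [Mu]. We also use standard arguments from min-plus spectral theory [BCOQ], and the boundary matchings of [Gu, Br, GK]. The relation between minimum-weight matchings and the tropical spectral curve is studied in [Bo, BB].

## 2. Proof of Theorem A

Write $\chi\sqsubseteq\omega$ if $\chi(\varepsilon)$ lies between $0$ and $\omega(\varepsilon)$ for every edge. By flow decomposition, a chain $\omega$ is a sum of simple directed paths and cycles, all $\sqsubseteq\omega$. The paths run from vertices where $\partial\omega<0$ to vertices where $\partial\omega>0$.

If $\chi\sqsubseteq\varphi'-\varphi$, then
$$E(\varphi+\chi)+E(\varphi'-\chi)-E(\varphi)-E(\varphi')=-\langle\chi,\varphi'-\varphi-\chi\rangle\le0.\tag{2}$$
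Also, for every chain $\chi$,
$$\tau_z(D+\partial\chi)=E_z(\chi)+\tau_{z+\langle\chi,\cdot\rangle}(D).\tag{3}$$

**(c)** Take $\varphi,\varphi'$ optimal for $D,D'$. Apply (2) to a path ending at $x$ in a decomposition of $\varphi'-\varphi$, and let $y$ be its initial vertex.

For the other parts, attach a pendant edge of length zero at each marked point, put $z=0$ on it, and move the point to the new leaf. This changes neither $\tau$ nor linkedness, and makes the marked points distinct.

**(a)** For $\deg D=-2$ put
$$\widehat F_{ij|kl}=\tau(D+P_i+P_j)+\tau(D+P_k+P_l).$$
If $D=-P_1-P_2$, then (1) gives $\widehat F_{ij|kl}=F_{ij|kl}+E(\pi_{13}+\pi_{24})$ for all three pairings. By (3), changing $D$ amounts to changing $z$ and adding a common constant. So we may work with $\widehat F$, which treats the four points symmetrically. By (c), each $\widehat F$ is at least the minimum of the other two. This proves (a).

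**(b)** Suppose the identity for $12|34$ fails for some $z$. By (a), $\widehat F_{12|34}>\widehat F_{13|24}$. Let $\varphi,\varphi'$ be optimal for $D+P_1+P_3$ and $D+P_2+P_4$. By (2), there is no path $\chi\sqsubseteq\varphi'-\varphi$ from $P_1$ to $P_4$. Hence the two paths in a decomposition of $\varphi'-\varphi$ run from $P_1$ to $P_2$ and from $P_3$ to $P_4$. If they met, their union would contain a directed path from $P_1$ to $P_4$. So $12|34$ is linked.

Conversely, let $\chi$ be the sum of disjoint simple paths $P_1\to P_2$ and $P_3\to P_4$. Take $D=-P_1-P_3$ and $z=-\frac12\langle\chi,\cdot\rangle$. Then
$$E(\varphi)=\tfrac12\sum_\varepsilon\ell_\varepsilon\,\varphi(\varepsilon)\big(\varphi(\varepsilon)-\chi(\varepsilon)\big)$$
is a sum of nonnegative terms, and $E(0)=E(\chi)=0$. Thus $\widehat F_{13|24}=0$. A chain with boundary $P_2-P_3$ must use an edge of positive length outside both paths. Therefore $\widehat F_{12|34}>0$, and the identity fails.

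**(d)** Let $\varphi,\varphi'$ be optimal for $D$ and $D+\sum(x_i-y_i)$. Decompose $\varphi'-\varphi=\sum\chi_k$ into $n$ paths and some cycles. Since $\langle\chi_j,\chi_k\rangle\ge0$,
$$E(\varphi')-E(\varphi)\ge\sum_k\big(E(\varphi+\chi_k)-E(\varphi)\big).$$
The cycles contribute nonnegative terms, and the inequality follows.

Now give each oriented edge $\varepsilon$ the cost $E(\varphi+\varepsilon)-E(\varphi)$. A simple path or cycle $\chi$ costs $E(\varphi+\chi)-E(\varphi)$, and going back and forth along $\varepsilon$ costs $\ell_\varepsilon$. So there are no negative closed walks. By the case $n=1$ of the last display, $\tau(D+x-y)-\tau(D)$ is the least cost of a walk from $y$ to $x$.

Suppose $\sigma$ is the unique minimizer. Then cheapest simple paths $y_i\to x_{\sigma(i)}$ are disjoint, since otherwise exchanging tails would give a second minimizer. Adding all of them to $\varphi$ gives equality. ∎

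**Example.** For the four vertices of $K_4$, all three pairings are linked. Then (a) holds, but none of the three identities $F=\min(F',F'')$ holds for all $Z$.

## 3. Isolevel sets of tropical dimer models

### 3.1 The graph

Let $G$ be a bipartite graph on $\mathbb R^2/\mathbb Z^2$ whose faces are discs, and let $\widetilde G$ be its lift to the plane. Orient each edge $e=bw$ from black to white. A *zigzag* turns maximally right at black vertices and maximally left at white ones. We regard zigzags as 1-cycles. Each edge $e$ is traversed forwards by one zigzag $\alpha(e)$ and backwards by one zigzag $\beta(e)$.

The *class* of a perfect matching $m$ is $[m]=\sum_{bw\in m}(w-b)\in\mathbb R^2$, where $w-b$ is computed on a lift of the edge. All classes lie in one coset of $\mathbb Z^2$. Let $\Delta$ be their convex hull, and $\Delta_{\mathbb Z}$ the set of points of this coset in $\Delta$.

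We assume that $G$ is minimal in the sense of [GK]. We use only the following standard properties; see [Gu, IU] and [GK, Theorem 3.12].

* **(G1)** Zigzag classes are primitive, and all degrees are at least two. The zigzags through the corners at a vertex have distinct classes, whose directions have the same counterclockwise cyclic order as the corners.
* **(G2)** $\Delta$ is a polygon whose primitive counterclockwise boundary vectors are the classes $[\alpha]$ of the zigzags.

A *labelling* $\nu$ is a bijection from the zigzags to the primitive boundary segments of $\Delta$, sending $\alpha$ to a counterclockwise segment from $r(\alpha)$ to $l(\alpha)=r(\alpha)+[\alpha]$.

Given a labelling, let $I_e$ be the nonempty counterclockwise interval of boundary lattice points from $l(\alpha(e))$ to $r(\beta(e))$. By (G1), the sets $I_e$ for the edges at any vertex partition the boundary lattice points. So for each boundary point $\mu$, the set $m^\partial_\mu=\{e:\mu\in I_e\}$ is a perfect matching, and
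$$m^\partial_{l(\alpha)}-m^\partial_{r(\alpha)}=\alpha.\tag{4}$$
In particular, every edge lies in a perfect matching.

Fix a face $f_0$ of $\widetilde G$. Throughout, $f$ and $f'$ denote the faces to the right and left of an edge $e$. A 1-cycle $C$ on $G$ has a height function on the faces of $\widetilde G$, defined by $h_C(f_0)=0$ and $h_C(f')-h_C(f)=C(e)$. It satisfies
$$h_C(f+v)-h_C(f)=\det([C],v)\qquad(v\in\mathbb Z^2).\tag{5}$$

We consider real edge weights $a$ on $G$ modulo gauge, that is, as classes in $H^1(G,\mathbb R)$. Their tropical Hamiltonians are
$$c_\mu(a)=\min\{a(m):[m]=\mu\}\qquad(\mu\in\Delta_{\mathbb Z}).$$
These are well defined up to a common constant. Let $\mathcal X(c)$ be the set of gauge classes with $c(a)=c$ up to a constant. Let $\mathcal X(c,\nu)\subset\mathcal X(c)$ be the subset on which $a(\alpha)=c_{l(\alpha)}-c_{r(\alpha)}$ for every zigzag $\alpha$.

### 3.2 The curve and the tropical Fock map

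Call $c\in\mathbb R^{\Delta_{\mathbb Z}}$ *smooth* if it induces a triangulation of $\Delta$ with vertex set $\Delta_{\mathbb Z}$. The corner locus $\Gamma$ of $p\mapsto\min_\mu(c_\mu+p\cdot\mu)$ is then trivalent. We give its bounded edges their lattice lengths.

Let $\Omega_\mu$ be the closed region where $\mu$ attains the minimum. For an oriented edge $\varepsilon$ of $\Gamma$, let $l(\varepsilon)$ and $r(\varepsilon)$ index the regions on its left and right. Its primitive direction $t_\varepsilon$ satisfies
$$t_\varepsilon\cdot v=\det(l(\varepsilon)-r(\varepsilon),v).$$

A labelling identifies the zigzags with the outward legs of $\Gamma$. Replace leg $\alpha$ by a pendant edge of length zero, and call its leaf $\alpha$ too. The *position* of this leaf is the trivalent vertex $p_\alpha\in\mathbb R^2$ where the leg starts. Extend position linearly to a map $\operatorname{pos}$ from divisors to $\mathbb R^2$.

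For $h:\Delta_{\mathbb Z}\to\mathbb Z$, put $dh(\varepsilon)=h(l(\varepsilon))-h(r(\varepsilon))$. By planarity, the chains with boundary supported on the leaves are exactly the chains $dh$, and $h$ is unique up to a constant. The chains $d1_\mu$ with $\mu$ interior form a basis of $H_1(\Gamma,\mathbb Z)$.

For $v\in\mathbb Z^2$, the chain $\varphi^v(\varepsilon)=t_\varepsilon\cdot v$ has boundary supported on the leaves. It satisfies $\langle\varphi^v,\varphi\rangle=v\cdot\operatorname{pos}(\partial\varphi)$. Hence
$$\tau(D+\partial\varphi^v)=\tau(D)+v\cdot\operatorname{pos}(D)+E(\varphi^v).\tag{6}$$

Following [F], attach to each face of $\widetilde G$ the degree-zero divisor $D_f=\sum_\alpha h_\alpha(f)\,\alpha$. Since $D_{f'}-D_f=\alpha(e)-\beta(e)$, there are unique divisors $D_b,D_w$ such that, for every edge $e=bw$,
$$D_f=D_w+\beta(e)=D_b-\alpha(e),\qquad D_{f'}=D_w+\alpha(e)=D_b-\beta(e).\tag{7}$$
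By (5), translation by $v$ adds $\partial\varphi^v$ to each of these divisors.

For a trivalent vertex $p$ of $\Gamma$, set
$$u_e(p)=\tau(D_b-p)+\tau(D_w+p)-\tau(D_f)-\tau(D_{f'}).$$
This is periodic in $e$, by (6). Theorem A(c), applied to $D_b-p$ and $D_w+p$ with $x=p$, gives
$$u_e(p)\ge0.\tag{8}$$

Define $\Psi_\nu(c,z)$ to be the gauge class of the weights
$$a_e=u_e(p)-p\cdot(w-b).\tag{9}$$
This class does not depend on $p$. Indeed, by (6) the function $\tau(D_w+p)-\tau(D_w+p')-(p-p')\cdot w$ is periodic, and so is its black counterpart.

Adding a coboundary to $z$ changes $\tau$ by a linear function of $D$. Adding $\langle\gamma,\cdot\rangle$, for an integral cycle $\gamma$, changes $\tau$ by a constant, by (3). Neither operation changes $u_e(p)$. So $\Psi_\nu(c,\cdot)$ is defined on $J(\Gamma)$.

**Theorem B.** *Let $G$ be minimal and $c$ smooth. Then $\mathcal X(c)$ is the disjoint union of the sets $\mathcal X(c,\nu)$ over all labellings, and each map*
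$$\Psi_\nu(c,\cdot):J(\Gamma)\longrightarrow\mathcal X(c,\nu)$$
*is a piecewise linear homeomorphism. On generic weights its inverse is given by (11) below.*

The sets $\mathcal X(c,\nu)$ are disjoint because $c$ is strictly convex along each side of $\Delta$.

Let $U$ be the open cone of all $c$, modulo constants, inducing the given triangulation. On $U$, lengths and positions are linear in $c$. So each $\tau(D)$ is locally a minimum of finitely many linear functions of $(c,z)$, and $\Psi_\nu$ is continuous and piecewise linear. We prove the rest in three steps.

### 3.3 The image lies in $\mathcal X(c,\nu)$

By continuity we may take $z$ *generic*, meaning that every degree-zero divisor on the vertices has a unique optimal chain. Then (2) shows that a decomposition of the difference of two optimal chains contains no cycle. Let $\varphi_f$ be the optimal chain for $D_f$.

**Construction of matchings.** For an edge $e$, write $\varphi_f=dh$ and $\varphi_{f'}=dh'$. Normalize so that $h'-h=1_{I_e}$ on the boundary of $\Delta$. Since $E(dh)$ is a sum of convex functions of differences of values of $h$,
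$$E(d\min(h,h'))+E(d\max(h,h'))\le E(dh)+E(dh').$$
The functions $\min(h,h')$ and $\max(h,h')$ have the boundary values of $h$ and $h'$ respectively. Uniqueness therefore gives $h\le h'$. Likewise $h'\le h+1$. Thus
$$\varphi_{f'}-\varphi_f=d1_{S_e}$$
for a set $S_e\subset\Delta_{\mathbb Z}$ whose boundary part is $I_e$.

We have $\varphi_{f+v}=\varphi_f+\varphi^v$, so $S_e$ is periodic in $e$. Summing around a vertex of $G$ shows that $\sum_e1_{S_e}$ is constant. It equals $1$ on the boundary, so the sets $S_e$ at that vertex partition $\Delta_{\mathbb Z}$. Hence
$$m_\mu=\{e:\mu\in S_e\}$$
is a perfect matching for every $\mu\in\Delta_{\mathbb Z}$. It equals $m^\partial_\mu$ when $\mu$ is on the boundary.

Up to a constant, $f\mapsto\varphi_f(\varepsilon)$ is the height function of $m_{l(\varepsilon)}-m_{r(\varepsilon)}$. By (5), this cycle has class $l(\varepsilon)-r(\varepsilon)$. So $[m_\mu]-\mu$ is constant. Since all classes lie in $\Delta$, we get $[m_\mu]=\mu$.

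**Claim.** *Let $p$ be a vertex of $\Omega_\mu$, let $e=bw\in m_\mu$, and let $e'=bw'$ be another edge at $b$. Then $u_e(p)\le u_{e'}(p)$.*

The chain $d1_{S_e}$ is a simple path from the leaf $\beta(e)$ to the leaf $\alpha(e)$. For a trivalent vertex $q$ on it, let $\chi_q$ be its initial segment ending at $q$. The chains $\varphi_f+\chi_q$ and $\varphi_{f'}-\chi_q$ have boundaries $D_w+q$ and $D_b-q$. Their total energy is $\tau(D_f)+\tau(D_{f'})$. By (8), both are optimal and $u_e(q)=0$.

Call an edge of $\Gamma$ *inner* if both adjacent regions are indexed by $S_e$. The optimal chains of all faces around $b$ agree on inner edges, because the sets attached to the other edges at $b$ are disjoint from $S_e$.

Let $\omega$ be optimal for $D_{w'}+p$, and let $f''$ be the right face of $e'$. Then $\omega-\varphi_{f''}$ is a simple path from $\beta(e')$ to $p$, and its first edge is not inner. Let $\zeta$ be its longest final segment of inner edges, possibly empty, and let $q$ be the start of $\zeta$. The vertex $q$ touches a region indexed by $S_e$ and a region not indexed by $S_e$. So $q$ lies on the path $d1_{S_e}$.

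Both $\omega-\zeta$ and $\varphi_f+\chi_q$ agree with $\varphi_f$ on the edges of $\zeta$. With $K=E(\varphi_f+\zeta)-E(\varphi_f)$, we obtain
$$\tau(D_{w'}+p)\ge\tau(D_{w'}+q)+K,\qquad \tau(D_w+p)\le\tau(D_w+q)+K.$$
Hence $u_{e'}(p)-u_e(p)\ge u_{e'}(q)-u_e(q)=u_{e'}(q)\ge0$. This proves the claim.

By the claim, $m_\mu$ minimizes $\sum_{e\in m}u_e(p)=a(m)+p\cdot[m]$ over all perfect matchings. So $c_\mu(a)=a(m_\mu)$. If $p$ is also a vertex of $\Omega_{\mu'}$, then
$$a(m_\mu)-a(m_{\mu'})=-p\cdot(\mu-\mu')=c_\mu-c_{\mu'} .$$
Thus $c(a)=c$ up to a constant. Together with (4), this gives $\Psi_\nu(c,z)\in\mathcal X(c,\nu)$.

### 3.4 Surjectivity and the inverse map

Call $a$ *generic* if distinct matchings of the same class have distinct weights. This is an open dense condition.

It suffices to treat generic $a$. Indeed, any $a\in\mathcal X(c)$ is a limit of generic $a_j$ with $c(a_j)\in U$. Suppose $a_j=\Psi_{\nu_j}(c(a_j),z_j)$. Reducing modulo periods and coboundaries, we may take the $z_j$ bounded. Along a subsequence $\nu_j$ is constant and $z_j$ converges, so $a$ is in the image.

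So let $a\in\mathcal X(c)$ be generic, and let $m_\mu$ be its lightest matching of class $\mu$. Put $a^p_e=a_e+p\cdot(w-b)$. The $a^p$-minimal matchings are exactly the $m_\mu$ with $p\in\Omega_\mu$.

For every edge or leg $\varepsilon$ of $\Gamma$, the cycle
$$C_\varepsilon=m_{l(\varepsilon)}-m_{r(\varepsilon)}$$
is a single simple cycle. Otherwise, flipping one of its components would give a third minimal matching at an interior point $p$ of $\varepsilon$.

**The labelling.** By (G1), every zigzag $\alpha$ is a simple cycle, and zigzags of equal class are disjoint. Evaluate (5) for $C=m-m'$ by walking along the left side of $\alpha$. This walk crosses exactly the edges outside $\alpha$ at the black vertices of $\alpha$, and gives
$$\det([m]-[m'],[\alpha])=|m\cap\alpha|-|m'\cap\alpha| .$$
By (4), some matching contains half the edges of $\alpha$, which is the largest possible number. So every matching whose class lies on the side of $\Delta$ with direction $[\alpha]$ alternates along $\alpha$.

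Suppose this side has lattice length $k$, and let $[m]$ lie on it. Suppose $m$ contains the forward edges of exactly $i$ of the $k$ zigzags of class $[\alpha]$. Flipping zigzags shows that $[m]-i[\alpha]$ and $[m]+(k-i)[\alpha]$ lie in $\Delta$. So $i$ is the position of $[m]$ on the side.

Consequently, for each leg $\varepsilon$, some zigzag has its backward edges in $m_{r(\varepsilon)}$ and its forward edges in $m_{l(\varepsilon)}$. This zigzag must be the simple cycle $C_\varepsilon$. As we move along a side, each of its zigzags is flipped exactly once. This defines a labelling $\nu$.

**Potentials.** Let $p$ be a trivalent vertex of $\Gamma$. Consider functions $\psi$ on the white vertices of $\widetilde G$ with $\psi(w+v)=\psi(w)+p\cdot v$. Call $e=bw$ *tight* if it minimizes $a_e+\psi(w)$ among the edges at $b$. Call $\psi$ a *$p$-potential* if every black vertex has at least two tight edges and some perfect matching of $G$ is tight. In that case, summing over black vertices shows that the tight matchings are exactly the $a^p$-minimal ones.

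We show that a $p$-potential exists and is unique up to a constant. Choose $\mu$ with $p\in\Omega_\mu$. For $e=bw\in m_\mu$ and each other edge $e'=bw'$, draw an arc $w\to w'$. Then $\psi$ is a $p$-potential if and only if
$$\psi(w)=\min_{w\to w'}\big(a_{e'}-a_e+\psi(w')\big)\quad\text{for all }w.\tag{10}$$
For the periodic function $\psi(w)-p\cdot w$, this is the same equation on the torus, with arc lengths $a^p_{e'}-a^p_e$.

The digraph on the torus is strongly connected, since $G$ is connected and each edge lies in a perfect matching. Its simple cycles are the $m_\mu$-alternating cycles, so they have nonnegative length. Exactly two have length zero, namely the cycles $m_{\mu'}-m_\mu$ for the other two regions at $p$. Their classes have determinant $\pm1$, so they meet, and they then share a white vertex $w_0$.

The distance to $w_0$ solves the equation on the torus. Conversely, for any solution, all arcs of the two zero cycles attain the minimum in (10). Following minimizing arcs from any vertex leads to a zero cycle, and from there to $w_0$. So every solution is the distance to $w_0$ plus a constant.

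Fix a $p$-potential $\psi^p$ for each trivalent vertex $p$.

**The cochain $z$.** Let $\varepsilon$ be a bounded edge from $p$ to $q$. For a white vertex $w$ on the lift $\widetilde C_\varepsilon$, let $k_\varepsilon(w)\in\frac12+\mathbb Z$ be the mean of the values of $h_{C_\varepsilon}$ on the two sides at $w$. Define
$$z(\varepsilon)=\psi^q(w)-\psi^p(w)-\ell_\varepsilon k_\varepsilon(w),\qquad w\in\widetilde C_\varepsilon .\tag{11}$$
This is constant along each component of $\widetilde C_\varepsilon$, whose edges are tight for both potentials. It is invariant under translations, by (5) and $q-p=\ell_\varepsilon t_\varepsilon$. So it does not depend on $w$. Put $z=0$ on the legs.

Define chains on $\Gamma$ by $\varphi_f(\varepsilon)=h_{C_\varepsilon}(f)$. They have the form $dh$, and $\partial\varphi_f=D_f$ by the choice of $\nu$. We claim that, for every white vertex $w$ and every face $f$ incident to it,
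$$\big|\psi^q(w)-\psi^p(w)-z(\varepsilon)-\ell_\varepsilon\varphi_f(\varepsilon)\big|\le\ell_\varepsilon/2.\tag{12}$$

To prove this, use (10) with $\mu=l(\varepsilon)$ for both potentials. By the preceding argument, for $\psi=\psi^p$ or $\psi^q$, the value $\psi(w)$ is the minimum of $(\text{length})+\psi(w')$ over directed walks in $\widetilde G$ from $w$, stopped at their first vertex $w'$ on $\widetilde C_\varepsilon$. The walks, and their lengths computed from $a$, are the same for $p$ and $q$.

Such a walk does not meet $\widetilde C_\varepsilon$ before $w'$, because a black vertex lies on $\widetilde C_\varepsilon$ only if its $m_\mu$-partner does. So $k_\varepsilon(w')=\varphi_f(\varepsilon)\pm\frac12$. Now (12) follows from (11).

**Recovering the weights.** Let $\Lambda_w$ be the linear function on divisors with $\Lambda_w(x)=\psi^{\operatorname{pos}(x)}(w)$. Then
$$E_z(\varphi)-\Lambda_w(\partial\varphi)=\sum_{\varepsilon=pq}\Big(\tfrac12\ell_\varepsilon\varphi(\varepsilon)^2-\big(\psi^q(w)-\psi^p(w)-z(\varepsilon)\big)\varphi(\varepsilon)\Big).$$
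By (12), for each face $f$ at $w$, the chain $\varphi_f$ minimizes every summand over the integers. So $\varphi_f$ is optimal, and $\tau(D_f)-\Lambda_w(D_f)$ is the same for all faces at $w$. By (7), the number
$$g_\circ(w)=\psi^{p_\alpha}(w)-\tau(D_w+\alpha)$$
is therefore the same for all zigzags $\alpha$ through $w$.

Two consecutive edges at a black vertex $b$ lie on a common zigzag $\alpha$, and both are tight for $\psi^{p_\alpha}$. So the quantity
$$a_e+g_\circ(w)+\tau(D_w+\alpha)+\tau(D_b-\alpha)=a_e+g_\circ(w)+\tau(D_f)+\tau(D_{f'})$$
takes the same value on both edges. Hence it depends only on $b$.

It follows that $a_e$ differs from (9) by a function of $b$ plus
$$\tau(D_w+\alpha)-\tau(D_w+p)-\psi^{p_\alpha}(w)+p\cdot w .$$
This function of $w$ is periodic by (6). The function of $b$ is then periodic too. So $a$ represents $\Psi_\nu(c,z)$.

### 3.5 Injectivity

Represent $z$ by a cochain vanishing on a fixed spanning tree, and regard $\Psi=\Psi_\nu$ as a map $U\times\mathbb R^g\to H^1(G,\mathbb R)$. Subdivide the domain, locally finitely, into full-dimensional polyhedral cells on which the chains optimal in (9) can be chosen constant. By §3.3 and continuity, each closed cell has chains $\varphi_f$ and matchings $m_\mu$ such that, throughout the cell:

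* the chains $\varphi_f$ are optimal;
* $m_\mu$ is a lightest matching of class $\mu$ for $a=\Psi(c,z)$;
* $a(m_\mu)-a(m_{\mu'})=c_\mu-c_{\mu'}$.

These matchings are linearly independent. Indeed, $\sum\lambda_\mu m_\mu=0$ implies $\sum\lambda_\mu=0$, and then $\sum\lambda_\mu c_\mu=0$ for an open set of $c$.

**Lemma.** *Suppose the chains $\varphi_f$ of a cell are optimal for both $(c,z)$ and $(c,z')$, and $\Psi(c,z)=\Psi(c,z')$. Then $z-z'$ vanishes on $H_1(\Gamma,\mathbb Z)$.*

*Proof.* Put $\sigma(f)=\tau_z(D_f)-\tau_{z'}(D_f)=(z-z')(\varphi_f)$. By (9), there are functions $x,y$ on the vertices of $\widetilde G$ with $\sigma(f)+\sigma(f')=x(b)+y(w)$ for every edge.

Along a lifted zigzag $\tilde\alpha$, record $\sigma(\text{corner face})-y(w)$ at white vertices and $x(b)-\sigma(\text{corner face})$ at black vertices. Consecutive values agree, so they define a constant $K(\tilde\alpha)$. With $\lambda_\mu=(z-z')(d1_\mu)$, we have
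$$K(\tilde\alpha(e))-K(\tilde\beta(e))=\sigma(f')-\sigma(f)=\sum_{\mu\in S_e}\lambda_\mu .$$

The right side is periodic. Hence $K(\tilde\alpha+v)-K(\tilde\alpha)$ is independent of $\tilde\alpha$ and additive in $v$. It vanishes when $v$ is a zigzag class, so it vanishes identically. Thus $K$ is a function on the zigzags of $G$, and
$$\sum_\mu\lambda_\mu m_\mu=\sum_\alpha K(\alpha)\,\alpha .$$
By (4) and linear independence, $\lambda_\mu=0$ for all interior $\mu$. ∎

The lemma shows that $\Psi$ is injective on each cell.

It also shows that a generic $a$ has at most one preimage modulo periods. Two preimages have the same $c$ and the same matchings $m_\mu$. So $\varphi'_f-\varphi_f$ is an integral cycle $\gamma$ independent of $f$. Replacing $z'$ by $z'+\langle\gamma,\cdot\rangle$ makes the optimal chains equal, and the lemma applies.

The domain and target of $\Psi$ have the same dimension. One inequality follows from injectivity on cells. The other holds because the images of the finitely many maps $\Psi_\nu$ cover the nonempty open set $\{a:c(a)\in U\}$.

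Two cells sharing a wall map to opposite sides of the image of that wall. Otherwise some generic $a$ would have two distinct nearby preimages. So all linear pieces of $\Psi$ have determinants of the same sign.

Near any point, $\Psi$ is, up to translations, a conewise linear map that is injective on each cone. It induces a map of spheres, whose degree is nonzero because all the signs agree. That map is surjective, so $\Psi$ is open.

Finally, suppose two points that are inequivalent modulo periods had the same image. The images of small neighbourhoods of them would share an open set, and hence a generic $a$. This contradicts the uniqueness above. So $\Psi_\nu(c,\cdot)$ is injective on $J(\Gamma)$. Since $J(\Gamma)$ is compact, Theorem B follows. ∎

## 4. The conjectures of Inoue and Iwao

Let $\gcd(M,N)=1$. We use the integer time $s=Mt$, where $t$ is the time of [II]. The system $\mathcal T(M,N)$ is
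$$Q_n^{s+M}=\min(W_n^s,\,Q_n^s-X_n^s),\qquad W_n^{s+1}=Q^s_{n+1}+W_n^s-Q_n^{s+M},\tag{13}$$
where $n\in\mathbb Z/N\mathbb Z$ and
$$X_n^s=\min_{0\le k<N}\sum_{j=1}^k(W^s_{n-j}-Q^s_{n-j}).$$
Its phase space consists of the data $(Q_n^0,\dots,Q_n^{M-1},W_n^0)_n$ for which the sums $\sum_nQ_n^s$ are distinct and smaller than $\sum_nW^0_n$.

The Lax eigenvalue problem $L(y)\psi=x\psi$ of [II] is obtained by eliminating the rows $s\ge1$ from
$$\psi(n-1,s+1)=I_n^s\,\psi(n-1,s)+\psi(n,s)\qquad(0\le s\le M),\tag{14}$$
with $\psi(n+N,s)=y\psi(n,s)$ and $\psi(n-1,M+1)=x\psi(n,0)$. The variable $I_n^s$ tropicalizes to $Q_n^s$ for $s<M$, and $I_n^M=V_n$ tropicalizes to $W_n^0$.

The map $\Phi$ sends a phase point to the tropicalized coefficients $c$ of $y\det(L(y)-x)$. The Newton polygon has vertices $(0,0)$, $(N,1)$, $(0,M+1)$, and $c_{N,1}=c_{0,M+1}=0$.

Fix a smooth $c$ with $c_{N,1}=c_{0,M+1}=0$. The curve $\Gamma$ has the following legs:

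* $P$, dual to the side from $(0,0)$ to $(N,1)$;
* $Q$, dual to the side from $(N,1)$ to $(0,M+1)$, which starts at $p_Q=\kappa(M,N)$ for some $\kappa\in\mathbb R$;
* horizontal legs $H_0,\dots,H_M$, from top to bottom, with $H_j$ at height $c_{0,j}-c_{0,j+1}$.

In the notation of [II], $H_0=R$ and $H_j=A_{M+1-j}$ for $j\ge1$.

As in [II], choose chains $\pi$ from $Q$ to $P$, $\rho$ from $R$ to $P$, and $\pi_j$ from $Q$ to $H_j$ for $1\le j\le M$, such that $\int\rho=\sum_j\int\pi_j$. This condition is equivalent to
$$\sum_j\pi_j-\rho=\varphi^{(1,0)},\tag{15}$$
because both sides have the same boundary and $\varphi^{(1,0)}$ is orthogonal to all cycles. Writing $\mu=(\mu_1,\mu_2)$, a *standard choice* is $\pi_j=d1_{\{\mu_2\le j\}}$ and $\rho=-d1_{\{\mu_2=0\}}$.

For $\sigma\in S_M$, put $j(s)=\sigma(1+(s\bmod M))$. Define chains by $\gamma_n^0=n\pi$ and $\gamma_n^{s+1}=\gamma_n^s+\pi_{j(s)}$, and set
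$$T_n^s=\Theta(Z+{\textstyle\int}\gamma_n^s).$$
This is the function of [II, Conjecture 4.1]. Finally, put
$$\delta_s=\kappa+\langle\pi,\pi_{j(s)}\rangle,\qquad \theta_s=\langle\pi,\pi-\rho-\pi_{j(s)}\rangle,\qquad \eta_s=-\langle\rho,\pi_{j(s)}\rangle .$$

**Theorem C.** *Let $\gcd(M,N)=1$ and let $c$ be smooth. For every $\sigma$ and $Z$, the formulas*
$$\begin{aligned}
Q_n^s&=T_{n-1}^s+T_n^{s+1}-T_{n-1}^{s+1}-T_n^s+\delta_s,\\
W_n^s&=T_{n-1}^{s+M}+T_{n+1}^s-T_n^s-T_n^{s+M}+\delta_s+\theta_s
\end{aligned}\tag{16}$$
*solve (13). Taking initial data gives a piecewise linear homeomorphism*
$$S_M\times J(\Gamma)\ \xrightarrow{\ \sim\ }\ \Phi^{-1}(c).$$
*Moreover,*
$$T_n^s+T_n^{s+M+1}=\min\big(T_n^{s+M}+T_n^{s+1}+\eta_s,\ \ T_{n-1}^{s+M+1}+T_{n+1}^s+\theta_s\big).\tag{17}$$

*Proof.* Take $z=0$ on the legs, and put $D_n^s=\partial\gamma_n^s$. For a horizontal leg $H$, define
$$q_H(D)=\kappa+\tau(D-P+Q)+\tau(D+H-Q)-\tau(D+H-P)-\tau(D).$$
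By (6), $q_H$ is invariant under $D\mapsto D+\partial\varphi^v$. By (1), the formulas (16) say that
$$Q_n^s=q_{H_{j(s)}}(D_n^s),\qquad W_n^s=q_R(D_n^s+P-R).$$
Since $N(P-Q)=\partial\varphi^{(0,1)}$, both are $N$-periodic in $n$. Telescoping with (6) shows that $\sum_nQ_n^s$ is the height of $H_{j(s)}$ and $\sum_nW_n^s$ is the height of $R$. In particular $\sum_n(W_n^s-Q_n^s)>0$.

**The evolution.** Fix $s$ and put $H=H_{j(s)}$. Let $t_n,\ t_n^H,\ t_n^R,\ t_n^{HR}$ be the values of $\tau$ at
$$D_n^s,\qquad D_n^s+H-Q,\qquad D_n^s+P-R,\qquad D_n^s+H-Q+P-R .$$
Using (15), we have
$$\begin{aligned}
Q_n^s&=\kappa+t_{n-1}+t^H_n-t^H_{n-1}-t_n,& Q_n^{s+M}&=\kappa+t^R_{n-1}+t^{HR}_n-t^{HR}_{n-1}-t^R_n,\\
W_n^s&=\kappa+t^R_{n-1}+t_{n+1}-t_n-t^R_n,& W_n^{s+1}&=\kappa+t^{HR}_{n-1}+t^H_{n+1}-t^H_n-t^{HR}_n .
\end{aligned}$$
The second equation of (13) follows by cancellation.

The legs $Q,H,R,P$ occur in this cyclic order, so the pairing $QR|HP$ is not linked. Theorem A(b), with base divisor $D_n^s-Q-R$, gives
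$$t_n+t_n^{HR}=\min\big(t_n^R+t_n^H,\ t^{HR}_{n-1}+t_{n+1}\big).$$
By (1), this is (17).

Put $Y_{n+1}=t_n+t_n^{HR}-t_n^H-t_n^R$, which is $N$-periodic by (6). The last identity reads
$$Y_{n+1}=\min(0,\ W_n^s-Q_n^s+Y_n).\tag{18}$$
Iterating $N$ times gives $Y_n=\min\big(X_n^s,\ Y_n+\sum_k(W_k^s-Q_k^s)\big)$. The sum is positive, so $Y_n=X_n^s$. Therefore
$$\min(W_n^s,Q_n^s-X_n^s)=Q_n^s-Y_n+Y_{n+1}=Q_n^{s+M}.$$
This proves (13).

**The dimer model.** Let $\widetilde G$ be the honeycomb graph in which $b(n,s)$ is joined to $w(n-1,s)$, $w(n,s)$ and $w(n-1,s+1)$, by edges of types 1, 2 and 3 respectively. Place the white vertices affinely so that the translations $(1,0)$ and $(0,1)$ act by
$$(n,s)\mapsto(n-1,s+M+1),\qquad (n,s)\mapsto(n+N,s).$$
Place each black vertex at the barycentre of its neighbours. The quotient $G$ is minimal, and its zigzags are:

* one zigzag $P$, of types 1 and 3, with class $(N,1)$;
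* one zigzag $Q$, of types 2 and 3, with class $(-N,M)$;
* the $M+1$ rows $s=0,\dots,M$, of types 1 and 2, with class $(0,-1)$.

Since $\gcd(M,N)=1$, the zigzag $Q$ is a Hamiltonian cycle.

Give the type 1 edge at $b(n,s)$ the weight $Q_n^s$ for $0\le s<M$, and the weight $W_n^0$ for $s=M$. Give all other edges weight $0$. Because $Q$ is Hamiltonian, this identifies $\mathbb R^{(M+1)N}$ with the hyperplane $a(Q)=0$ in $H^1(G,\mathbb R)$. By Theorem B, this hyperplane contains $\mathcal X(c)$.

The determinant of the system (14) equals $\det(L(y)-x)$ up to a sign and a monomial in $x,y$. Its terms correspond to the perfect matchings of $G$, and the exponent of $(x,y)$ is the class, up to a fixed translation. No terms cancel: a matching is determined by its type 1 edges, except for the two matchings contained in $Q$, which have different classes. Hence $\Phi$ is the map $a\mapsto c(a)$.

The weight of the zigzag in row $s$ is $\sum_nQ_n^s$ for $s<M$, and $\sum_nW_n^0$ for $s=M$. So the inequalities defining the phase space select exactly the labellings that send row $M$ to the top leg $R$. These are the labellings $\nu_\sigma$, for $\sigma\in S_M$, that send each row $s<M$ to $H_{j(s)}$. Thus
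$$\Phi^{-1}(c)=\bigsqcup_{\sigma\in S_M}\mathcal X(c,\nu_\sigma).$$

**Identification of the two maps.** It remains to check that $\Psi_{\nu_\sigma}(c,z)$ is the initial datum of (16). Choose the base face so that $D_{w(0,0)}=-Q$. For $0\le s\le M$, let $H$ be the label of row $s$. Then (7) gives
$$D_{w(n,s)}=D_n^s-Q,\qquad D_{b(n,s)}=D_n^s+H .$$

Use $p=p_Q$ in (9). Edges of types 2 and 3 lie on $Q$, so they have $u_e(p_Q)=0$. The type 1 edge at $b(n,s)$ has $u_e(p_Q)=q_H(D_n^s)-\kappa$. Also $p_Q\cdot w(n,s)=\kappa(n+s)+\text{const}$.

So, after a gauge change at the black vertices, the three weights at $b(n,s)$ are $q_H(D_n^s),\,0,\,0$. The first is $Q_n^s$ for $s<M$. For $s=M$ it is $W_n^0$, by (15). Theorem B now gives the homeomorphism. ∎

**Comparison with the conjectures.** Theorem C proves Conjectures 4.1(ii) and 4.2 of [II]. Conjecture 4.1(i) is equation (17) without the constant $\eta_s$.

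For the standard choice of chains, $\eta_s$ is the total length of the edges separating $\Omega_{(0,0)}$ from regions $\Omega_\mu$ with $\mu_2>j(s)$. It vanishes when $(0,0)$ is joined in the triangulation only to points $(i,1)$, as for the curves drawn in [II]. In that case Conjecture 4.1(i) holds as stated.

When $\eta_s>0$, it cannot be omitted. Indeed, (18) and $\sum_n(W_n^s-Q_n^s)>0$ force $Y_{n+1}=0$ for some $n$, so the first term of (17) attains the minimum there. However, the form conjectured in [II] is always recovered after a harmless renormalization. Add to $T_n^s$ a function $k(s)$ satisfying
$$k(s+1)+k(s+M)-k(s)-k(s+M+1)=\eta_s .$$
This leaves (16) unchanged, and replaces the constants $(\eta_s,\theta_s)$ in (17) by $(0,\theta_s-\eta_s)$.

## References

[BB] T. Berggren, A. Borodin, *Crystallization of the Aztec diamond*, arXiv:2410.04187.

[BCOQ] F. Baccelli, G. Cohen, G. J. Olsder, J.-P. Quadrat, *Synchronization and Linearity*, Wiley, 1992.

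[Bo] R. Bocklandt, *A dimer ABC*, Bull. London Math. Soc. 48 (2016), 387–451.

[Br] N. Broomhead, *Dimer models and Calabi–Yau algebras*, Mem. Amer. Math. Soc. 215 (2012).

[F] V. V. Fock, *Inverse spectral problem for GK integrable system*, arXiv:1503.00289.

[G] T. George, *Tropicalization of Fock's inverse spectral transform*, arXiv:2609.06241.

[GK] A. B. Goncharov, R. Kenyon, *Dimers and cluster integrable systems*, Ann. Sci. Éc. Norm. Supér. 46 (2013), 747–813.

[Gu] D. R. Gulotta, *Properly ordered dimers, R-charges, and an efficient inverse algorithm*, JHEP 10 (2008), 014.

[II] R. Inoue, S. Iwao, *Tropical spectral curves, Fay's trisecant identity, and generalized ultradiscrete Toda lattice*, arXiv:1003.0057.

[IT1] R. Inoue, T. Takenawa, *A tropical analogue of Fay's trisecant identity and the ultra-discrete periodic Toda lattice*, arXiv:0806.3318.

[IT2] R. Inoue, T. Takenawa, *Tropical Jacobian and the generic fiber of the ultra-discrete periodic Toda lattice are isomorphic*, arXiv:0902.0448.

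[IU] A. Ishii, K. Ueda, *A note on consistency conditions on dimer models*, RIMS Kôkyûroku Bessatsu B24 (2011).

[KO] R. Kenyon, A. Okounkov, *Planar dimers and Harnack curves*, Duke Math. J. 131 (2006), 499–524.

[Mu] K. Murota, *Discrete Convex Analysis*, SIAM, 2003.

[MZ] G. Mikhalkin, I. Zharkov, *Tropical curves, their Jacobians and theta functions*, Contemp. Math. 465 (2008), 203–230.
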